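# A short proof that antistochastic strings are holographic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milovanov proved that an antistochastic string of length $n$ and complexity $k$ can be reconstructed, with short advice, from any set of at most $2^{n-k}$ strings that contains it. We prove this in three short paragraphs, with one pigeonhole choice and one double count. The argument uses no properties of the numbers $\Omega_k$, no online covering process and no game. It gives $\varepsilon$ in place of Milovanov's $2\varepsilon$. A weighted version of it gives the optimal dependence on the complexity of the set.

## 1. The theorem and its earlier proofs

Let $C$ denote plain Kolmogorov complexity. A finite set of binary strings is encoded by the list of its elements. Logarithms are binary, and in error terms $\log t$ stands for $\log(t+2)$. All constants in $O(\cdot)$ are absolute.

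A string $x$ of length $n$ and complexity $k$ is **$\varepsilon$-antistochastic** if every finite set $B\ni x$ satisfies

$$
C(B)>k-\varepsilon \qquad\text{or}\qquad C(B)+\lceil\log|B|\rceil>n-\varepsilon. \tag{AS}
$$

This is the definition of [1], written without the notation of profiles.

**Theorem 1.** *Let $x$ be an $\varepsilon$-antistochastic string of length $n$ and complexity $k$. If $x\in A$ and $|A|\le 2^{n-k}$, then*

$$
C(x\mid A)\le \varepsilon+O(\log C(A)+\log n).
$$

Milovanov's main theorem [1, Theorem 6] is this statement with $2\varepsilon$ in place of $\varepsilon$.

### Earlier proofs

**Milovanov's proof.** Let $\Omega_m$ be the number of strings of complexity at most $m$. The proof in [1] rests on two preliminary results:

- the leading $l$ bits of $\Omega_m$ carry the same information as $\Omega_l$ (quoted there without proof);
- an antistochastic string carries the same information as $\Omega_k$ (a lemma going back to Levin).

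It then distinguishes cases according to how late $A$ appears in an enumeration. In the main case it takes the block of the enumeration that contains $A$ and shows that this block is simple given $x$. It then applies (AS) to the set of strings covered many times in the block.

The survey [5] states the consequence for erased bits and refers to [1]. Bédard [7, Appendix] comments on that consequence in terms of running times.

**The route through the Vereshchagin–Vitányi lemma.** By [2, Lemma C.4], for every finite $A\ni x$ there is a set $S\ni x$ with $\lceil\log|S|\rceil=\lceil\log|A|\rceil$ and

$$
C(S)\le C(A)-C(A\mid x)+O\bigl(\log(C(A)+\log|A|)\bigr). \tag{VV}
$$

(The lemma is stated for prefix complexity, which makes no difference at this precision.) Applying (AS) to $S$ and using symmetry of information gives Theorem 1. I have not seen this deduction in print, but it is immediate. I therefore regard it as the simplest previously available proof, and I do not claim the coefficient of $\varepsilon$ as new.

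On this route the difficulty lies in (VV). Its proof in [2] runs an online covering process. The process monitors how often each string has been covered, uses two thresholds, and emits complete and incomplete portions of strings, which are counted by separate arguments. Another proof [3, 4], which also works for restricted families of sets, uses a game, a probabilistic strategy, determinacy and a search for a winning strategy.

### What is new

The main contribution is the proof in Section 2. We cut the enumeration into blocks and choose **the block in which $x$ is covered most often, whether or not it contains $A$**.

There are few blocks, so the chosen block controls how often $x$ is covered in the whole enumeration. We therefore never need to compute a block from $x$. This removes both of Milovanov's preliminary results, his case analysis and his second $\varepsilon$. We need only one explicitly defined set, so the covering process and the game disappear as well. In fact (VV) becomes a corollary (Section 3).

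The individual ingredients are known. Cutting an enumeration along the binary expansion of its length goes back to [6]. The set of frequently covered strings appears in [1] and [2]. Bauwens used a pigeonhole argument over such blocks to bound the a priori probability of non-stochastic strings; see [5, Section 2.4].

Section 4 is a complement and is not needed for Theorem 1. It sharpens the bound to $\varepsilon+\log C(A)+O(\log n)$ and shows that this is optimal. I am not aware of an earlier statement of that bound.

## 2. The proof

Put $a=C(A)$, and write $u\lesssim v$ for $u\le v+O(\log(a+n))$. Note that $k\le n$, since $A$ is nonempty. We use two textbook facts [8].

- **Index bound.** Suppose that a fixed algorithm, given $z$ and a fixed number of integer parameters in $[0,a+n]$, enumerates at most $M$ objects. It need not halt. Then each of these objects has complexity $\lesssim\log M$ given $z$, since it is described by the parameters and its index.
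- **Symmetry of information.** $C(A)+C(x\mid A)\lesssim C(x)+C(A\mid x)$.

Both earlier proofs also use these facts. Section 3 shows how to do without the second.

**Proof of Theorem 1.** Enumerate, without repetitions, all sets of complexity at most $a$ and size at most $2^{n-k}$. This list contains $A$ and has some length $N<2^{a+1}$. Cut it into consecutive blocks whose lengths are the powers of two in the binary expansion of $N$, longest first. There are at most $a+1$ blocks. Choose a block with the largest number of sets containing $x$. Let its length be $2^l$, and let that number lie in $[2^r,2^{r+1})$, where $r$ is an integer. Then $0\le r\le l\le a$.

Let $B$ consist of the strings that belong to at least $2^r$ sets of the chosen block. Then $x\in B$, and

$$
|B|\le 2^{\,l+n-k-r},\qquad C(B)\lesssim a-l. \tag{1}
$$

The first bound holds because the sets in the block have total size at most $2^{l+n-k}$. For the second, note that the lengths of all earlier blocks are multiples of $2^l$. So the chosen block occupies positions $j2^l+1,\dots,(j+1)2^l$ for some $j<2^{a+1-l}$. Given $j$ and the parameters $a,n-k,l,r$, we can wait until these positions are filled and then compute $B$. By (1), we have $C(B)\lesssim a-r$ and $C(B)+\lceil\log|B|\rceil\lesssim a-r+n-k$. Hence either alternative in (AS) gives

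$$
k-\varepsilon\lesssim a-r. \tag{2}
$$

By the choice of the block, fewer than $(a+1)2^{r+1}$ sets in the whole list contain $x$. They can be enumerated given $x$, and $A$ is one of them, so $C(A\mid x)\lesssim r$. Symmetry of information and (2) now give

$$
C(x\mid A)\lesssim k+r-a\lesssim\varepsilon. \qquad\blacksquare
$$

## 3. Two remarks on the proof

### Symmetry of information need not be quoted

It was used only to obtain $C(x\mid A)\lesssim k+r-a$. Here is a direct proof of that inequality, by the classical counting argument of Kolmogorov and Levin.

Put $M=(a+1)2^{r+1}$. Join every string of complexity at most $k$ to the first $M$ sets in the list that contain it, or to all of them if there are fewer. This bipartite graph is enumerable given $a,n,k,r$. It has fewer than $2^{k+1}M$ edges, and $(x,A)$ is an edge.

Let the degree of $A$ lie in $[2^d,2^{d+1})$, where $d\le k$ is an integer. The index bound for the neighbours of $A$ gives $C(x\mid A)\lesssim d$. The sets of degree at least $2^d$ are enumerable, and there are fewer than $2^{k+1-d}M$ of them, so $a\lesssim k+r-d$. Adding the two inequalities gives the claim.

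Thus Theorem 1 follows from the index bound alone.

### The Vereshchagin–Vitányi lemma is a corollary

The bounds (1) and $C(A\mid x)\lesssim r$ did not use antistochasticity. They hold for any finite $A$ and any $x\in A$ with $h=\lceil\log|A|\rceil$ in place of $n-k$, and with error $O(\log(a+h))$.

Cut $B$, in lexicographic order, into at most $2^{l-r}$ pieces of size at most $2^h$. Let $S$ be the piece containing $x$, padded to size $2^h$ with the first strings outside it. Then, with the same error,

$$
C(S)\lesssim (a-l)+(l-r)\lesssim C(A)-C(A\mid x).
$$

This is (VV).

## 4. Complement: the exact dependence on $C(A)$

Let $K$ be prefix complexity and $\mathbf m$ the discrete a priori probability. In this section we use the following standard facts [8].

- $\mathbf m$ is lower semicomputable, $\sum_u\mathbf m(u)\le1$, and $K(u)=-\log\mathbf m(u)+O(1)$.
- If $q(u\mid z)\ge0$ is lower semicomputable and $\sum_u q(u\mid z)\le 1$ for every $z$, then $K(u\mid z)\le-\log q(u\mid z)+O(1)$.
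- $K(u,v)=K(u)+K(v\mid u,K(u))+O(1)$.
- $K(u)=C(u)+O(\log C(u))$.

**Theorem 2.** *Under the hypotheses of Theorem 1, $K(x\mid A,K(A))\le\varepsilon+O(\log n)$. Consequently,*

$$
C(x\mid A)\le\varepsilon+\log C(A)+O(\log n).
$$

**Proof.** We repeat the proof of Theorem 1, giving each set $A'$ the weight $\mathbf m(A')$.

Given $n-k$, compute a sequence of pairs $(A_i,w_i)$ with $|A_i|\le2^{n-k}$ and rational $w_i>0$, such that $\sum_{i:A_i=A'}w_i=\mathbf m(A')$ for every set $A'$ of size at most $2^{n-k}$. Lay half-open intervals of lengths $w_1,w_2,\dots$ end to end, starting from $0$, and label the $i$th interval by $A_i$. They fill an interval $[0,\omega)$ with $\omega\le 1$. The *weight* of a string in a subinterval $J$ is the total length of the parts of $J$ whose labels contain that string.

Let $\mu$ be the weight of $x$ in $[0,\omega)$, and define the integer $s$ by $2^{1-s}\le\mu<2^{2-s}$. Since $\mathbf m(\{x\})\le\mu\le1$, we have $1\le s\le O(n+1)$.

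Let $N$ be the largest integer with $N2^{-s}<\omega$. Then $N<2^s$ and $\omega-N2^{-s}\le 2^{-s}$, so $x$ has weight at least $2^{-s}$ in $[0,N2^{-s})$. Cut this interval into at most $s$ blocks along the binary expansion of $N$, longest first. In some block

$$
J=[\,j2^{l-s},(j+1)2^{l-s}),\qquad 0\le l<s,\quad j<2^{s-l},
$$

the weight of $x$ is at least $2^{-s}/s$.

Let $B$ be the set of all strings of weight at least $2^{-s}/s$ in $J$. The total weight of all strings in $J$ is at most $2^{l-s+n-k}$, so $|B|\le s2^{l+n-k}$. The right endpoint of $J$ is less than $\omega$, so finitely many labelled intervals cover $J$. Hence $B$ is computable from $j,l,s,n-k$, and $C(B)\le s-l+O(\log n)$. Either alternative in (AS) gives

$$
k-\varepsilon\le s+O(\log n).
$$

Now consider the function $A'\mapsto 2^{s-2}\mathbf m(A')$ on the sets $A'\ni x$ of size at most $2^{n-k}$. It is lower semicomputable given $x,n-k,s$, and its sum is $2^{s-2}\mu<1$. (For other values of the condition, stop the approximation before its sum exceeds $1$.) Therefore $K(A\mid x)\le K(A)-s+O(\log n)$, and

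$$
\begin{aligned}
K(x\mid A,K(A))&\le K(x)+K(A\mid x)-K(A)+O(1)\\
&\le k-s+O(\log n)\le\varepsilon+O(\log n).
\end{aligned}
$$

Finally, a shortest program for $x$ given $(A,K(A))$ has length $O(n+1)$. Prefix it with its length, written in $O(\log n)$ self-delimiting bits, and append $K(A)$ in binary. This describes $x$ given $A$, and the appended part has at most $\log C(A)+O(1)$ bits. $\blacksquare$

The next proposition shows that neither coefficient in $\varepsilon+\log C(A)$ can be lowered, and that the sum cannot be replaced by a maximum.

**Proposition 3.** *Let $p,e,t$ be nonnegative integers with $p$ sufficiently large and $e+t\le p/2$. Put $n=2p+e$. There are an $(e+O(\log n))$-antistochastic string $x$ of length $n$ and a set $A\ni x$ with $|A|\le2^{n-C(x)}$ such that*

$$
\log C(A)\le t+O(\log n),\qquad C(x\mid A)\ge e+t-O(\log n).
$$

**Proof.** There is an $O(\log p)$-antistochastic string $u$ of length $2p$ and complexity $p+O(\log p)$; see [2] or [1, Corollary 2].

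Let $G$ be the set of all $y\in\{0,1\}^{2p}$ such that $C(y\mid D)<t$ for every $2^t$-element set $D\subseteq\{0,1\}^{2p}$ containing $y$. This set is enumerable given $p,t$. It has fewer than $2^t$ elements, because for a fixed $D$ there are only $2^t-1$ programs shorter than $t$. So its elements have complexity at most $t+O(\log p)$, and $u\notin G$. Hence there is a $2^t$-element set $D\subseteq\{0,1\}^{2p}$ with $u\in D$ and $C(u\mid D)\ge t$.

Choose $v\in\{0,1\}^e$ with $C(v\mid u,D)\ge e$, and put

$$
x=uv,\qquad A=\{yz: y\in D,\ z\in\{0,1\}^e\}.
$$

Symmetry of information for the pair $u,v$ holds with error $O(\log n)$ under any condition. Applying it with no condition and with condition $D$ gives

$$
C(x)=p+e+O(\log n),\qquad C(x\mid D)\ge t+e-O(\log n).
$$

Since $A$ is computable from $D$ and $e$, the same lower bound holds for $C(x\mid A)$. Also $C(A)\le 2p\,2^t+O(\log n)$ and $|A|=2^{t+e}\le2^{p/2}\le2^{n-C(x)}$.

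It remains to check antistochasticity. Given a finite $B\ni x$, let $B'$ be the set of $2p$-bit prefixes of its $n$-bit elements. Then $u\in B'$, $|B'|\le|B|$ and $C(B')\le C(B)+O(\log n)$. Condition (AS) for $u$ and $B'$ gives

$$
C(B)>C(x)-e-O(\log n)\qquad\text{or}\qquad C(B)+\lceil\log|B|\rceil>n-e-O(\log n),
$$

as required. $\blacksquare$
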